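\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Flows that Force the String Equation: Reductions of the 2D dispersionless Toda Hierarchy and Darcy's Law.}\\*[3ex]
{\bf Abstract}
\end{center}

\begin{quote}
Harnad, Loutsenko and Yermolayeva showed that a logarithmic reduction of the 2D dispersionless Toda hierarchy which admits all of its $2n+4$ flows obeys the string equation. We prove that four flows are enough, for every $n$ and all residues, and we determine exactly which sets of flows have this property. An exact criterion is also found for polynomial reductions, and a threshold with the best possible constant for rational ones. Finally, every rational solution of even a single Toda flow, with non-zero bracket, is shown to be a rational image of a rational solution of the string equation.
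\end{quote}

\section{Introduction.}

Our subject is the extent to which Darcy's law for a moving interface follows from integrability.

In the Hele-Shaw problem, or Laplacian growth, a bubble expands into a viscous fluid with normal velocity proportional to the gradient of a harmonic pressure. Let $z(w,x)$ map $|w|>1$ conformally onto the fluid at time $x$, and let $\bar z$ be its reflection in the unit circle. The law of motion is then the Polubarinova--Galin equation
\begin{equation}\label{string}
\{z,\bar z\}=1,\qquad \{f,g\}:=w(f_wg_x-f_xg_w).
\end{equation}
It was recognized in \cite{MWZ} as the string equation of the 2D dispersionless Toda hierarchy (2dToda).

Harnad, Loutsenko and Yermolayeva \cite{HLY} considered reductions in which $z,\bar z$ are polynomial, rational or logarithmic in $w$. Their main result (Proposition 4 there) is that the reduction with $n+1$ logarithms in each function carries $2n+4$ commuting flows if and only if (\ref{string}) holds, up to scale. For Laurent polynomials of degree $N$ they derive (\ref{string}) from $2N+2$ flows. In both arguments the flows must remove every possible pole of $\{z,\bar z\}$. They also ask for all finite-dimensional reductions that imply some form of Darcy's law.

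Later work has constructed solutions from prescribed string equations \cite{MM,Teo}, enlarged the class of maps \cite{AMZ,G}, and studied reductions with vanishing bracket \cite{Ta}. A general non-degenerate solution is known to obey a generalized string equation and to describe growth in a non-uniform medium \cite{TT,Z}. We know of no earlier strengthening of the necessity statements of \cite{HLY}. We prove the following.

\begin{itemize}
\item For logarithmic reductions with non-constant conformal radius, a set of flows forces (\ref{string}), up to scale, \emph{if and only if it contains two unbarred and two barred flows} (Proposition \ref{log}). This is the main result.
\item For polynomial reductions, flows with top indices $k,l$ force a constant bracket if and only if $k+l\ge N+2$ and $2\max(k,l)\ge N+3$ (Proposition \ref{poly}).
\item For rational reductions, more than three quarters of the flows attached to the poles force a constant bracket, and the fraction $3/4$ cannot be lowered (Proposition \ref{rat}).
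\item One Toda flow already forces every rational solution with non-zero bracket to satisfy (\ref{string}) after a rational substitution (Corollary \ref{hidden}). This comes from a structure theorem for all solutions with rational differentials (Proposition \ref{field}).
\end{itemize}

The method is to study the field of all functions that are rational in $w$ and obey the same Lax equations as $z$ and $\bar z$. It can be viewed as a field of functions on a minitwistor space; compare \cite{HN}. Its finite generation is proved by the counting argument of Siegel and Andreotti \cite{A}. Its rationality parallels a theorem of Lvovski \cite{L} on neighbourhoods of rational curves, and its normal form uses the birational geometry of Poisson surfaces \cite{BM,R}. The examples are built by Krichever's method \cite{K}.

As in \cite{HLY}, we treat $z$ and $\bar z$ as independent functions.

\section{The 2dToda flows and their invariants.}

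Throughout, $z=rw+O(1)$ at $w=\infty$ and $\bar z=r/w+O(1)$ at $w=0$, with $r\ne0$. A flow with evolution function $H$ is the equation
\begin{equation}\label{lax}
f_t=\{H,f\},
\end{equation}
imposed on $f=z$ and $f=\bar z$. The standard flows $t_k,\bar t_k$ have
$$
H_k=(z^k)_++\tfrac12(z^k)_0,\qquad \bar H_k=(\bar z^k)_-+\tfrac12(\bar z^k)_0,
$$
where the subscripts select the positive, negative and zeroth powers of $w$. Other flows appear below. In every case the $w$-independent term of $H$ is the one for which $z$ and $\bar z$ give the same value of $r_t$. This condition determines it up to a function independent of $x$, which does not affect (\ref{lax}). The substitution $w\to1/w$, $x\to-x$ interchanges barred and unbarred objects.

Fix a finite non-empty set $S$ of flows. A \emph{solution} is a pair $z,\bar z$ of the prescribed form which satisfies the flows in $S$, with coefficients holomorphic in $x$ and the times of $S$ on a polydisc. We say that $S$ \emph{forces} a property if every solution has it. ``Constant'' always means an element of $\C$.

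Let $F$ be an algebraic closure of the field of meromorphic functions on the polydisc. Any finitely many elements of $F$ can be realized as holomorphic functions on a smaller polydisc. Call a function \emph{Abelian} if it is the sum of an element of $F(w)$, finitely many terms $c\log(w-p)$ with $c\in\C$ and $p\in F$, and a $w$-independent term with derivatives in $F$. All our evolution functions are Abelian, and $wH_w$ depends on $w$.

An \emph{invariant} is an Abelian function that satisfies (\ref{lax}) for all flows in $S$. The invariants lying in $F(w)$ form a field $\K$. By the Jacobi identity, the bracket of any two invariants belongs to $\K$. In particular
$$
B:=\{z,\bar z\}\in\K .
$$
For $f\in F$, equation (\ref{lax}) reads $f_t=wH_wf_x$, which gives $f_x=f_t=0$. Hence
\begin{equation}\label{const}
\K\cap F=\C .
\end{equation}

We count $x$ as one more time, with evolution function $\log w$. For two invariants and any of the times, (\ref{lax}) gives
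\begin{equation}\label{key}
H_w\{f,g\}=f_wg_t-f_tg_w .
\end{equation}
For $p\in\PP^1(F)$, let $\Pi_p\ge0$ be the largest order of pole at $p$ among the differentials $H_w\,dw$, including $dw/w$. Put $\deg\Pi=\sum_p\Pi_p$. In the order $\ord_p$ of an Abelian function, a logarithmic term counts as order $0$.

\begin{lemma}\label{order}
Any two invariants satisfy
$$
\ord_p\{f,g\}\ge\ord_pf+\ord_pg+\Pi_p-1 .
$$
If both are regular at $p$, then $\ord_p\{f,g\}\ge\Pi_p$.
\end{lemma}

{\it Proof}: Identity (\ref{key}) keeps its form when $w$ is replaced by $\xi=w-p$, or by $\xi=1/w$ if $p=\infty$, and time derivatives are taken at fixed $\xi$. These derivatives do not lower the order. The derivative in $\xi$ lowers it by at most one and preserves regularity. Now choose $H$ with $\ord_pH_\xi=-\Pi_p$. \qed

We often use this lemma together with the fact that the orders of a non-zero rational function add up to zero.

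If two invariants commute and $f_w\ne0$, then (\ref{key}) gives $df\wedge dg=0$ in all the variables. So locally $g=G(f)$ for a fixed function $G$, and $G'(f)=g_w/f_w\in\K$.

\begin{lemma}\label{central}
The centralizer in $\K$ of a non-constant $f\in\K$ is a field $\C(h)$. Every invariant commuting with $f$ has the form $R(h)+\sum_jc_j\log(h-e_j)$, with $R(h)\in\C(h)$ and constants $c_j,e_j$.
\end{lemma}

{\it Proof}: Let $g=G(f)\in\K$. At a generic fixed value of the times, $f$ and $g$ are rational functions of $w$. They therefore satisfy a polynomial relation of degree at most $\deg_wf$ in $g$. As this is an identity for $G$, it holds at all times. Thus the centralizer is a finite extension of $\C(f)$. Specializing the times embeds it in $\C(w)$, and L\"uroth's theorem applies. For a general invariant $g$ commuting with $f$ we have $dg/dh\in\C(h)$, which we integrate. \qed

If a non-constant element of $\C(h)$ has a zero or a pole at $p$, then $h(p)\in\C\cup\{\infty\}$. Every element of $\C(h)$ then has a value in $\C\cup\{\infty\}$ at $p$.

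Our examples come from the next lemma, proved in Appendix A. Consider a holomorphic family of Abelian pairs $z,\bar z$ over a manifold $\mathcal M$. Suppose that $z,\bar z$ are locally fixed functions of two Abelian functions $f,g$, and for a tangent vector $v$ to $\mathcal M$ put
$$
\theta_v=(f_wg_v-f_vg_w)\,dw .
$$
Let $\Pi$ be an effective divisor, varying with the point of $\mathcal M$, that contains $0$ and $\infty$. Suppose that wherever $\Pi_p\ge2$, one of $z,\bar z$ is single-valued with a simple pole at $p$. Let $V$ be the space of rational differentials with poles bounded by $\Pi$, so that $\dim V=\deg\Pi-1$. Choose a basis of $V$ consisting of $dw/w$, the differentials of the principal parts of $z^j$ (or $\bar z^j$) at each $p$ for $1\le j<\Pi_p$, and further differentials with simple poles and constant residues.

\begin{lemma}\label{exist}
If $v\mapsto\theta_v$ is an isomorphism onto $V$, then $\mathcal M$ has local coordinates $x,t_\alpha$ in which $\{f,g\}=1$ and $z,\bar z$ satisfy all the flows whose differentials $H_w\,dw$ form the chosen basis. The map $v\mapsto\theta_v$ is injective provided that $z_w,\bar z_w$ have no common zero in $\C^*$ and that $z_v=\bar z_v=0$ only for $v=0$.
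\end{lemma}

Freezing some of the times gives solutions of any subset of these flows.

\section{Reductions on which the string equation is forced.}

\subsection{The polynomial case.}

Let $N\ge1$ and
\begin{equation}\label{zpoly}
z=rw+\sum_{i=0}^Nu_iw^{-i},\qquad \bar z=rw^{-1}+\sum_{i=0}^N\bar u_iw^i .
\end{equation}
Let $S$ consist of standard flows. Let $k$ and $l$ be the largest indices of the flows $t_i$ and $\bar t_i$ in $S$, with the value $0$ if there are none. The case treated in \cite{HLY} is $k=l=N+1$.

\begin{proposition}\label{poly}
On the reduction (\ref{zpoly}), $S$ forces $\{z,\bar z\}$ to be constant if and only if
\begin{equation}\label{kl}
k+l\ge N+2\quad\mbox{and}\quad 2\max(k,l)\ge N+3 .
\end{equation}
In particular, $t_k$ and $\bar t_k$ force it exactly when $k\ge\lfloor N/2\rfloor+2$.
\end{proposition}

{\it Proof}: By symmetry we may take $k\ge l$.

1. {\it Sufficiency.} Let $A$ be the ring of Laurent polynomials in $\K$. For non-zero $f\in A$ put $d(f)=-\ord_\infty f$ and $\delta(f)=d(f)-\ord_0f$. Thus $\delta$ is additive on products, non-negative, and zero only on monomials. Lemma \ref{order} gives, for non-zero brackets,
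\begin{equation}\label{deg}
d(\{f,g\})\le d(f)+d(g)-k,\qquad \delta(\{f,g\})\le\delta(f)+\delta(g)-k-l .
\end{equation}
Since $\delta(z),\delta(\bar z)\le N+1<k+l$, taking the bracket with $z$ or $\bar z$ strictly lowers $\delta$.

Suppose that $B$ is not constant. A non-constant monomial in $A$ would commute with both $z$ and $\bar z$, giving $B=0$. So there is no such monomial.

Let $\C(h)$ be the centralizer of $B$, with $h$ chosen so that $B$ has a pole at $h=\infty$. Then $h\in A$. If an element of $A\cap\C(h)$ had a pole at a finite value $h=e$, then $h-e$ would be a monomial. Hence $A\cap\C(h)=\C[h]$. Add a constant to $h$ so as to minimize $\delta(h)$. By factorization, $\delta(g)\ge\delta(h)$ for all non-constant $g\in\C[h]$. In particular
$$
\delta(h)\le\delta(B)\le2N+2-k-l<k+l ,
$$
so $\{h,\cdot\}$ strictly lowers $\delta$. For $y=z$ or $y=\bar z$, the sequence
\begin{equation}\label{seq}
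\{h,y\},\quad\{h,\{h,y\}\},\quad\dots
\end{equation}
therefore ends in zeros. Its last non-zero term, if there is one, lies in $\C[h]$ and has $\delta<\delta(h)$. That term is a constant.

Next, $d(h)\le\max(0,d(B))\le\max(0,N+1-k)\le k-2$. By (\ref{deg}), every non-zero term of (\ref{seq}) for $y=z$ has $d<0$, so none is constant. Hence $\{h,z\}=0$ and $z\in\C[h]$. As $d(z)=1$, $z$ is linear in $h$. Then $B$ is a constant multiple of $\{h,\bar z\}$. Since $\{h,B\}=0$, this is the last non-zero term of (\ref{seq}) for $y=\bar z$. So $B$ is constant, a contradiction.

2. {\it Necessity.} If (\ref{kl}) fails, then either $k+l\le N+1$, or $N$ is even and $k=l=N/2+1$. We apply Lemma \ref{exist} with $\Pi_\infty=k+1$ and $\Pi_0=l+1$, so that $\dim V=k+l+1$.

In the first case, increase $k$ until $k+l=N+1$. Take parameters $m_{-l},\dots,m_k$, and put
$$
W=\rho w,\qquad \rho^2=(m_{-l}+1)/m_k,\qquad M=\sum_jm_jW^j,
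$$
$$
z=W^{1-k}M,\qquad \bar z=W^{l-1}M+W^{-1}.
$$
This pair has the form (\ref{zpoly}). With $(f,g)=(\log W,M)$ we get $\theta_v=\sum_j(m_j)_vW^{j-1}dW$, an isomorphism onto $V$. The resulting solution has $B=(1-N)W^{l-k}M+W^{-k}$, which is not constant.

In the second case, take as parameters $r$, $u_0$ and the $N+1$ coefficients of $s=\sum_{|j|\le N/2}s_jw^j$. Put
$$
z=r(w-w^{-1})+u_0+(s^2)_-,\qquad \bar z=s^2-z,\qquad (f,g)=(z,s).
$$
Then $\theta_v=(z_ws_v-z_vs_w)dw=-(\bar z_ws_v-\bar z_vs_w)dw$. The first expression bounds the pole at $\infty$ and the second the pole at $0$, so $\theta_v\in V$. The dimensions agree. A common zero of $z_w$ and $\bar z_w$ is a zero of $ss_w$, and for generic $s$ such zeros are avoided by a generic choice of $r$. So the lemma applies, and $B=2s$. \qed

The constant in Proposition \ref{poly} may be zero, as the reduction $z=\bar z$ shows.

\subsection{The rational case.}

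Now let
\begin{equation}\label{zrat}
z=rw+u_0+\sum_{j=1}^n\frac{u_j}{w-w_j},\qquad
\bar z=\frac rw+\bar u_0+\sum_{j=1}^n\frac{\bar u_j}{1/w-\bar w_j},
\end{equation}
with $2n+2$ distinct simple poles in all. Each pole carries a \emph{pole flow} \cite{HLY}. For $z$ the evolution functions are $rw+u_0/2$ and $u_j/(w-w_j)+u_j/(2w_j)$, and for $\bar z$ they are the mirror images of these.

\begin{proposition}\label{rat}
On the reduction (\ref{zrat}), any set containing more than three quarters of the $2n+2$ pole flows forces $\{z,\bar z\}$ to be constant. For every odd $n$ there is a set of exactly three quarters of them that does not.
\end{proposition}

{\it Proof}: Put $m=n+1$. Let $G,\bar G$ be the sets of poles of $z,\bar z$ whose flows are imposed, and $T,\bar T$ the sets of remaining poles. Then $\mu:=|T|+|\bar T|<m/2$, and $\Pi_p=2$ on $G\cup\bar G$. By Lemma \ref{order}, $B$ has poles only on $T\cup\bar T$, of order at most two. Suppose that $B$ is not constant, and let $\C(h)$ be its centralizer.

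Let $g\in\K$ have no poles outside the $2m$ marked points. The same is then true of $\{B,g\}$. Passing from $g$ to $\{B,g\}$ raises the order by at least one on $G\cup\bar G$, and lowers it by at most three on $T\cup\bar T$. Since $2m-\mu>3\mu$, repeated brackets with $B$ eventually annihilate $g$.

As $B\ne0$, it cannot commute with both $z$ and $\bar z$. Say $\{B,\bar z\}\ne0$. This bracket vanishes on the non-empty set $G$, and hence so does its last non-zero iterate. That iterate lies in $\C(h)$. Therefore $B(p)$ is a constant for every $p\in G$.

1. Suppose that $\{B,z\}\ne0$. The same argument shows that $B(p)$ is a constant on $\bar G$. Apply Lemma \ref{order}, using $B-B(p)$ in place of $B$ on $G\cup\bar G$. The orders of $\{B,z\}$ on $G,\bar G,T,\bar T$ are at least $1,2,-4,-3$. Their sum is at least $(2m-\mu)+(m-\mu)-4\mu>0$, which is impossible.

2. Suppose that $\{B,z\}=0$, so that $z\in\C(h)$. Choose $h$ so that $B$ has a pole at $h=\infty$. A pole $p$ of $h$, of order $e$, then lies in $T\cup\bar T$, and $\ord_pB\le-e$. If $p\in T$, then $e=1$, because the pole of $z$ is simple. If $p\in\bar T$, then $z(p)$ is a constant and $\ord_p(z-z(p))\ge e$. In that case $\ord_pB\ge e-2$, so again $e=1$. The orders of $\{h,\bar z\}\ne0$ on $G,\bar G,T,\bar T$ are therefore at least $2,0,-2,-3$. Their sum is at least $2m-4\mu>0$, which is again impossible.

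3. {\it Sharpness.} For even $m$, consider all pairs $a,b$ of the form (\ref{zrat}), except that $a$ has $m/2$ poles and $b$ has $m$. This family has dimension $3m-1$. Apply Lemma \ref{exist} to the pair $(a,b)=(f,g)$, with $\Pi_p=2$ at all $3m/2$ poles. Then $\theta_v\in V$ and $\dim V=3m-1$. Common zeros of $a_w,b_w$ are removed by the substitution $b(w)\to\lambda b(\lambda w)$. We obtain a solution of $3m/2$ pole flows with $\{a,b\}=1$. For a generic constant $c$, the pair
$$
z=a+\frac1{a-c},\qquad \bar z=b
$$
has the form (\ref{zrat}) and solves the same flows. Its bracket is $1-(a-c)^{-2}$. \qed

The last example still satisfies the string equation in the variables $a,b$. The next result shows that this is a general phenomenon. Its proof is postponed to Section \ref{poisson}.

\begin{proposition}\label{field}
Let $z,\bar z$ be any Abelian solution of at least one flow. Then exactly one of the following holds.
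\begin{enumerate}
\item[(i)] $\K=\C$. In particular, $\{z,\bar z\}$ is constant.
\item[(ii)] $\K=\C(h)$ with $h$ non-constant, and some combination $\lambda z+\bar\lambda\bar z$, with constants $(\lambda,\bar\lambda)\ne(0,0)$, commutes with $h$.
\item[(iii)] $\K=\C(a,b)$, where $\{a,b\}$ is a non-zero polynomial in $a,b$ of degree at most three. Every invariant has the form
\begin{equation}\label{dec}
R+\sum_jc_j\log R_j,\qquad R,R_j\in\K,\quad c_j\in\C .
\end{equation}
If some evolution function has a pole, the generators can be chosen so that $\{a,b\}=1$.
\end{enumerate}
\end{proposition}

When $z,\bar z$ are rational and do not commute, only (iii) is possible. This gives the following.

\begin{corollary}\label{hidden}
Let $z,\bar z$ be rational in $w$, with poles of any number and order, and let $\{z,\bar z\}\ne0$. Suppose that they solve a non-empty finite set of standard flows or pole flows. Then there are $a,b$, rational in $w$ and solving the same flows, such that
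$$
\{a,b\}=1,\qquad z=R(a,b),\qquad \bar z=\bar R(a,b),
$$
where $R,\bar R$ are rational functions with constant coefficients.
\end{corollary}

Local canonical coordinates always exist, by Darboux's theorem. The content of the corollary is that both $a,b$ and the substitution are rational.

\subsection{The logarithmic case.}

Let $n\ge1$ and
\begin{equation}\label{zlog}
z=rw+u+\sum_{i=1}^{n+1}a_i\log(w_i-w),\qquad
\bar z=\frac rw+\bar u+\sum_{i=1}^{n+1}\bar a_i\log(\bar w_i-w^{-1}).
\end{equation}
Here $a_i,\bar a_i$ are non-zero constants with $\sum a_i=\sum\bar a_i=0$, and the points $0,\infty,w_i,1/\bar w_i$ are distinct. The unbarred flows $\tau_0,\dots,\tau_{n+1}$ of \cite{HLY} have evolution functions
$$
\mathcal H_0=rw+\tfrac12u,\qquad \mathcal H_i=\log(w_i-w)+\tfrac12\log(r/w_i).
$$
The barred flows $\bar\tau_0,\dots,\bar\tau_{n+1}$ are their mirror images.

A pair with constant coefficients solves all these flows and has $B=0$, so some non-degeneracy is needed. We assume only that $r$ is not constant. This is automatic for a growing bubble, whose conformal radius is $r$.

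\begin{proposition}\label{log}
Let $S$ be a subset of these $2n+4$ flows.
\begin{enumerate}
\item[(a)] If $S$ contains at least two unbarred and at least two barred flows, then every solution (\ref{zlog}) with non-constant $r$ satisfies $\{z,\bar z\}=c$ for a constant $c\ne0$.
\item[(b)] Otherwise, for every choice of the $a_i,\bar a_i$, there is a solution (\ref{zlog}) with $r_x\ne0$ whose bracket is not constant.
\end{enumerate}
\end{proposition}

{\it Proof}: (a) Each flow raises $\Pi$ by one at its own singular point, so $\deg\Pi=2+|S|\ge6$. We show that $\K=\C$. Supposing otherwise, we will find two commuting elements
\begin{equation}\label{RR}
R=rw+v,\qquad \bar R=r/w+\bar v\qquad(v,\bar v\in F)
\end{equation}
of $\K$. We use the following observation. If a combination $\lambda z+\bar\lambda\bar z$ has the form (\ref{dec}), then its rational term equals $\lambda rw+\bar\lambda r/w$ plus an element of $F$. Indeed, the differentials of the logarithms have only simple poles, and so contribute nothing to the poles of the rational term.

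1. {\it Case (iii) of Proposition \ref{field}.} The observation, applied to $z$ and to $\bar z$, gives elements (\ref{RR}) of $\K$. By Lemma \ref{order}, $\{R,\bar R\}$ has order at least $\Pi_p-2$ at $0$ and $\infty$, and at least $\Pi_p$ elsewhere. These bounds add up to $\deg\Pi-4>0$. Hence $\{R,\bar R\}=0$.

2. {\it Case (ii).} Here $\K=\C(h)$, and $\lambda z+\bar\lambda\bar z$ commutes with $h$. By Lemma \ref{central} and the observation, $\K$ contains an element $Q=\lambda rw+\bar\lambda r/w+q$ with $q\in F$.

Suppose first that $\lambda\bar\lambda\ne0$. Then $\lambda\{z,Q\}=-\bar\lambda\{\bar z,Q\}$. At each point one of $z,\bar z$ is regular, and we use that one in Lemma \ref{order}. The bounds are the same as in step 1, so both brackets vanish. Thus, whatever $\lambda$ and $\bar\lambda$ are, at least one of $z,\bar z$ commutes with $h$. By symmetry let it be $\bar z$.

Then $\K$ contains an element $\bar R=r/w+\bar v$. It has degree one in $w$, so it generates $\K$, and $\{z,\bar R\}=\alpha(\bar R)$ for a rational function $\alpha$. Assume that $\alpha\ne0$, and consider the orders of this bracket.

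Let $p$ be $\infty$ or one of the $w_i$. If $\bar R(p)$ is not a constant, then $\alpha(\bar R)$ has order zero at $p$. If it is a constant, then Lemma \ref{order} for $z$ and $\bar R-\bar R(p)$ gives order at least $\ord_pz+\Pi_p\ge0$. At $p=0$ the order is at least $\Pi_0-2$, and at every other point it is at least $\Pi_p$. The sum of the orders is therefore at least
$$
\Pi_0-2+\sum_i\Pi_{1/\bar w_i}=(\mbox{number of barred flows in }S)-1>0 .
$$
This contradiction shows that $\alpha=0$. So $z$ also commutes with $h$, and $\K$ contains an element $R=rw+v$. It commutes with $\bar R$, since $\K=\C(h)$.

3. {\it Conclusion.} By Lemma \ref{central}, the commuting elements (\ref{RR}) satisfy an irreducible relation over $\C$. This relation stays irreducible over $F$, so it is proportional to
$$
(R-v)(\bar R-\bar v)-r^2=0 .
$$
Hence $v$, $\bar v$ and $r^2$ are constants, contrary to the hypothesis. Thus $\K=\C$, and $B$ is a constant $c$. If $c$ were zero, then $\bar z_w/z_w$ would belong to $\K$. This is impossible, because it has a pole at $w=0$.

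\medskip
(b) By symmetry, suppose that $S$ contains at most one barred flow. Fix distinct constants $c_1,\dots,c_{n+1}$. Take $z$ as in (\ref{zlog}), and put
$$
b=r/w+\bar u,\qquad \bar z=b+\sum_i\bar a_i\log(c_i-b).
$$
Since $\sum\bar a_i=0$, this $\bar z$ has the form (\ref{zlog}), with $\bar w_i=(c_i-\bar u)/r$. There are $n+4$ parameters $r,u,\bar u,w_i$, which we take generic.

Apply Lemma \ref{exist} to the pair $(z,b)$, with $f=z$. If the barred flow in $S$ is $\bar\tau_0$, or there is none, take $g=b$. If it is $\bar\tau_j$ with $j\ge1$, take $g=\log(b-c_j)$. In both cases $\theta_v$ has at most a double pole at $\infty$ and simple poles at the $w_i$. In the first case it has in addition at most a double pole at $0$. In the second it has in addition at most simple poles at $0$ and $1/\bar w_j$. Thus $\dim V=n+4$. Since $b_w$ has no zeros in $\C^*$, the lemma applies.

We obtain a solution of all the unbarred flows and the chosen barred one, with $\{z,b\}=1$ or $\{z,b\}=b-c_j$. Being a fixed function of $b$, $\bar z$ solves these flows too. Moreover
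$$
B=\Big(1+\sum_i\frac{\bar a_i}{b-c_i}\Big)\{z,b\},
$$
which is not constant because $n+1\ge2$.

It remains to check that $r_x\ne0$. For $v=\partial_x$ we have $\theta_v=dw/w$. The absence of poles at the $w_i$, and of a double pole at $\infty$, says that $b(w_i)$ and $\bar u$ are independent of $x$. If $r_x$ vanished identically, the $w_i$ would also be independent of $x$, and $\{z,b\}=ru_x/w$. This equals neither $1$ nor $b-c_j$. \qed

In part (a), rescaling $x$ and the times by $c$ turns the conclusion into (\ref{string}). By the sufficiency part of \cite[Proposition 4]{HLY}, the string equation makes (\ref{zlog}) invariant under all $2n+4$ flows. So two flows on each side imply the existence of all the others.

The examples in part (b) are conformal images of ordinary solutions. The effect of such a change of variable on Darcy's law is discussed in \cite{Z}.

\section{Poisson structure of the field of invariants.}\label{poisson}

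We now prove Proposition \ref{field}. From the theory of surfaces we use Riemann--Roch, the Hodge index theorem, Castelnuovo's contraction criterion, Enriques' theorem that a surface with vanishing plurigenera is ruled, and the list of minimal rational surfaces \cite{Be}.

Suppose first that $\K\ne\C$ is commutative for the bracket. By Lemma \ref{central}, $\K=\C(h)$. Write $\{h,z\}=\alpha(h)$ and $\{h,\bar z\}=\bar\alpha(h)$. The Jacobi identity gives
$$
0=\{h,B\}=\alpha'\bar\alpha-\alpha\bar\alpha' .
$$
So $\alpha,\bar\alpha$ are linearly dependent over $\C$, which is (ii).

From now on $\K$ is not commutative. Two non-commuting elements are algebraically independent. By Lemma \ref{siegel} in Appendix B, $\K$ is therefore the function field of a smooth projective surface $X$. The bracket is a non-zero rational bivector on $X$. Let $Z$ and $Y$ be its divisors of zeros and of poles, so that $K_X\sim Y-Z$.

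The inclusion $\K\subset F(w)$ defines a non-constant morphism $\varphi:\PP^1_F\to X_F$. Its image lies in no curve defined over $\C$. Hence the numerical class $\gamma$ on $X$ given by $\gamma\cdot D=\deg\varphi^*D$ is nef. By (\ref{const}),
\begin{equation}\label{h0}
D\ge0,\quad\gamma\cdot D=0\qquad\Longrightarrow\qquad h^0(X,D)=1,
\end{equation}
since a function with poles only on such a $D$ has no poles in $w$.

The \emph{centre} of $p\in\PP^1(F)$ is the point of the scheme $X$ under $\varphi(p)$. Functions regular at the centre are regular at $p$, and they vanish at the centre exactly when they vanish at $p$.

\medskip
1. {\it After blowing up, $\gamma\cdot Y=0$.} Suppose that the centre of $p$ is the generic point of a curve. The local ring there is $\{f\in\K:\ord_pf\ge0\}$, which is closed under the bracket by Lemma \ref{order}. So this curve is not in $Y$.

Suppose instead that the centre is a closed point, with local coordinates $f,g$, and blow it up. If the new centre is again closed, then, after possibly interchanging $f$ and $g$, it has coordinates $f$ and $g/f-c$. Their bracket is $\{f,g\}/f$, which has smaller order at $p$. By Lemma \ref{order}, the bracket of local coordinates never has negative order. So after finitely many blow-ups the centre becomes a curve.

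Do this for each of the finitely many $p$ with centre on $Y$. All the blow-ups take place over $Y$, so the other points are unaffected. No centre then lies on the new polar divisor.

\medskip
2. {\it $X$ is rational and $\gamma^2>0$.} At the centre of $p=\infty$, choose regular functions $f,g$ whose differentials span the cotangent sheaf. Then $\{f,g\}$ is a local equation of $Z$. It vanishes at $p$, since $\Pi_\infty\ge1$. Hence
$$
K_X\cdot\gamma=-Z\cdot\gamma<0 .
$$
As $\gamma$ is nef, all plurigenera vanish and $X$ is ruled. If the base had positive genus, its functions would be constant along $\varphi$, contradicting (\ref{const}). So $X$ is rational, and $\gamma$ is a divisor class. If $\gamma^2=0$, then $h^2(\gamma)=h^0(K_X-\gamma)=0$, and Riemann--Roch gives
$$
h^0(\gamma)\ge1-\tfrac12K_X\cdot\gamma>1 .
$$
This contradicts (\ref{h0}).

\medskip
3. {\it After blowing down, $Y=0$.} If $Y\ne0$, the Hodge index theorem gives $Y^2<0$. So some component $E$ of $Y$ has $Y\cdot E<0$. Then $E^2<0$ and $K_X\cdot E=Y\cdot E-Z\cdot E<0$, so $E$ is a $(-1)$-curve. Contracting it preserves $\gamma^2>0$ and $\gamma\cdot Y=0$, because $\gamma\cdot E=0$. Repeating this removes $Y$.

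\medskip
4. {\it Reduction to the plane} (compare \cite{BM,R}). The bivector is now holomorphic. It stays so under blowing down, and under blowing up one of its zeros. Contract $X$ to $\PP^2$ or to a Hirzebruch surface $\mathbb F_m$.

For $m\ge2$, the anticanonical divisor $Z$ is not supported on the negative section. An elementary transformation at a point of $Z$ off that section leads to $\mathbb F_{m-1}$. From $\mathbb F_0$, an elementary transformation at any point of $Z$ leads to $\mathbb F_1$. Finally, $\mathbb F_1$ contracts to $\PP^2$. Hence $\K=\C(a,b)$ and $\{a,b\}=\Phi(a,b)$, where $\Phi$ is an affine equation of the plane cubic $Z$.

\medskip
5. {\it The canonical pair.} Suppose that some evolution function has a pole, so that $\Pi_p\ge2$ for some $p$. Assume that the cubic is reduced and has at worst nodes. Blowing up the nodes makes $Z$ a reduced divisor with simple normal crossings. At a closed point in the closure of the centre of $p$ there are then coordinates $f,g$ with
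$$
\{f,g\}=(\mbox{unit})\cdot f^\epsilon g^{\epsilon'},\qquad\epsilon,\epsilon'\in\{0,1\}.
$$
Thus $\ord_p\{f,g\}\le\ord_pf+\ord_pg$, which contradicts Lemma \ref{order}.

So the cubic has a triple point, or is cuspidal, or is a conic with a tangent line. The first case includes all non-reduced cubics. In suitable affine coordinates the three cases are
$$
\Phi=\Phi(a),\qquad\Phi=\kappa(b-a^3),\qquad\Phi=\kappa(b-a^2),
$$
with $\kappa\in\C^*$. In the first case, $a$ and $b/\Phi$ generate $\K$ and have bracket $1$. In the other two, $a/(\kappa\Phi)$ and $\Phi$ do.

\medskip
6. {\it Abelian invariants.} Let $y$ be an invariant. The functions $y,a,b$ of $|S|+2$ variables are annihilated by $|S|$ independent vector fields. So $y$ is locally a function of $a,b$. Its partial derivatives $\{y,b\}/\{a,b\}$ and $\{a,y\}/\{a,b\}$ belong to $\K$. Thus $dy$ is a closed rational form on $\C^2$.

The residue of such a form along each irreducible polar curve $R_j=0$ is a constant $c_j$. After subtracting $\sum c_j\,d\log R_j$, the form has no periods, and so it has a rational primitive. This proves (\ref{dec}), and with it Proposition \ref{field}. \qed

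\section{Conclusions.}

For the logarithmic and polynomial reductions of \cite{HLY}, we have determined exactly which sets of flows force a constant bracket. In the logarithmic case the number of flows needed is four, however many fingers the interface has. With fewer flows the string equation can fail. For rational solutions with non-zero bracket it nevertheless always holds in other rational variables, which answers the question of \cite{HLY} for this class.

Two matters remain open. For the reduction (\ref{zrat}) with even $n$, we have not shown that the bound in Proposition \ref{rat} is attained. Also, our method requires rational differentials, so it does not cover the multi-cut solutions of \cite{AMZ}.

\section*{Appendix A: Construction of solutions.}

We prove Lemma \ref{exist}. Write the basis of $V$ as $\partial_wH_\alpha\,dw$, including $dw/w$, and expand
$$
\theta_v=\sum_\alpha\varepsilon_\alpha(v)\,\partial_wH_\alpha\,dw .
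$$
Each $\varepsilon_\alpha(v)$ is a constant linear combination of residues of $\theta_v$, $z^{-j}\theta_v$ and $\bar z^{-j}\theta_v$. Here a power of $z$ or $\bar z$ is used only at a simple pole of that function.

On the total space of the family, the form $\Omega=df\wedge dg$ is closed. So are $z^{-j}\Omega$ and $\bar z^{-j}\Omega$, because $z,\bar z$ are functions of $f,g$. The residues above are integrals of these forms over small circles in the fibres. They are therefore closed $1$-forms on $\mathcal M$.

By hypothesis the $\varepsilon_\alpha$ form a coframe, so they are the differentials of local coordinates $x,t_\alpha$. In these coordinates
$$
\Omega_{wx}=1/w,\qquad\Omega_{wt}=H_w .
$$
The first equality says that $\{f,g\}=1$. Since $d\Omega=0$, the difference $\Omega_{xt}-H_x$ is independent of $w$. We make it zero by adjusting the $w$-independent term of $H$. The $(w,x,t)$ component of $dz\wedge\Omega=0$ now reads
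$$
z_wH_x-z_xH_w+z_t/w=0,
$$
which is (\ref{lax}). The same holds for $\bar z$. The two functions share the coefficient $r$, so the adjusted term is the one specified in Section 2.

For the injectivity statement, suppose that $\theta_v=0$. Then $z_v=\xi z_w$ and $\bar z_v=\xi\bar z_w$ for a rational function $\xi$. At a singular point in $\C^*$, the pole of $z_v$ is no worse than that of $z_w$, and likewise for $\bar z$. Since $z_w,\bar z_w$ have no common zero, $\xi$ is regular on $\C^*$. Moreover
$$
\xi=(r_v/r)w+O(1)\ \mbox{ at }\infty,\qquad \xi=-(r_v/r)w+O(w^2)\ \mbox{ at }0 .
$$
Hence $\xi=0$, and so $v=0$. \qed

\section*{Appendix B: Algebraic dependence of invariants.}

\begin{lemma}\label{siegel}
If $f_1,f_2\in\K$ are algebraically independent, then $\K$ is a finite extension of $\C(f_1,f_2)$.
\end{lemma}

{\it Proof}: Let $f_3\in\K$, and let $n_i=\deg_wf_i$. Move the origin of $(x,t)$ to a generic point. There $f_1,f_2,f_3$ and the derivatives of the evolution functions have Taylor expansions with coefficients in $\C(w)$. We may also assume that the functions $\eta_\alpha(w)=w\,\partial_wH_\alpha|_{x=t=0}$, for the flows in $S$, are non-constant.

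Fix a polynomial $Q$ in $w$ with holomorphic coefficients, whose value $Q_0$ at the origin is not the zero polynomial. Consider the space of invariants $P/Q$, where $P$ has holomorphic coefficients and $\deg_wP\le\nu$.

By (\ref{lax}), the lowest homogeneous Taylor term of such an invariant is annihilated by every $\partial_{t_\alpha}-\eta_\alpha\partial_x$. If its degree is $j$, it therefore equals
$$
\frac{c(w)}{Q_0(w)}\Big(x+\sum_\alpha\eta_\alpha(w)t_\alpha\Big)^j .
$$
Both $c$ and $c\,\eta_\alpha^j$ are polynomials of degree at most $\nu$. Since $\eta_\alpha$ is non-constant, $c$ lies in a space of dimension at most $\max(\nu+1-j,0)$. Summing over $j$, our space of invariants has dimension at most $(\nu+1)(\nu+2)/2$.

Put $L=(n_1+n_2)^2$. The $(m+1)^2(L+1)$ monomials $f_1^{i_1}f_2^{i_2}f_3^{i_3}$ with $i_1,i_2\le m$ and $i_3\le L$ lie in such a space, with $\nu=m(n_1+n_2)+Ln_3$. For large $m$ they are too numerous to be linearly independent. Thus every element of $\K$ has degree at most $L$ over $\C(f_1,f_2)$. The primitive element theorem finishes the proof. \qed

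\end{document}
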